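\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\db}{\bar\partial}
\newcommand{\Bh}{\widehat B}
\newcommand{\Hh}{\widehat H}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Ric}{Ric}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Compact Operators via the Berezin Transform\\ on Arbitrary Pseudoconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Every bounded pseudoconvex domain in $\C^n$ carries a canonical scale of Bergman spaces, weighted by powers of its K\"ahler--Einstein volume form and indexed by $m\ge1$. We prove that for $m>(2n+7)/8$, a finite sum of finite products of Toeplitz operators is compact whenever its Berezin transform vanishes at the boundary. Nothing is assumed about the boundary, and the converse holds if the domain is hyperconvex. For plane domains every $m>1$ works, and we show that the unweighted case $m=1$ fails. The main tool is a uniform polarization theorem for K\"ahler manifolds with Ricci curvature bounded below, which remains valid when the manifolds collapse.
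\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded pseudoconvex domain in $\C^n$, and let $dA$ denote Lebesgue measure. By the work of Cheng and Yau \cite{CY} and Mok and Yau \cite{MY}, there is a unique smooth strictly plurisubharmonic function $\varphi$ on $\Omega$ such that
\[
\det\bigl(\partial^2\varphi/\partial z_j\partial\bar z_k\bigr)=e^{\varphi}
\]
and the metric $\omega=i\partial\db\varphi$ is complete. This is the \emph{K\"ahler--Einstein metric}; its Ricci curvature is $-1$. For real $m\ge1$, the \emph{Bergman space of weight $m$}, denoted $L^2_a(\Omega,m)$, consists of the holomorphic functions $f$ with
\[
\|f\|^2=\int_\Omega|f|^2e^{-(m-1)\varphi}\,dA<\infty .
\]
It contains the bounded holomorphic functions, because $\varphi$ is bounded below. Weight $1$ gives the usual Bergman space. On the unit ball the weights are multiples of the standard weights $(1-|z|^2)^{(n+1)(m-1)}$.

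Write $K_z$ for the reproducing kernel, $k_z=K_z/\|K_z\|$, and $P$ for the orthogonal projection onto the Bergman space. A bounded measurable function $u$ defines the \emph{Toeplitz operator} $T_uf=P(uf)$. A bounded operator $S$ has the \emph{Berezin transform} $\tilde S(z)=\ip{Sk_z,k_z}$.

Axler and Zheng \cite{AZ} showed that on the unit disk $D$, with $m=1$, the Berezin transform detects compactness of finite sums of finite products of Toeplitz operators. Their proof uses automorphisms to move each point to the origin, and then recovers the operator from its Berezin transform by power series. On a general domain there are no automorphisms, and no model domain to which one can rescale.

We prove that the Axler--Zheng criterion is nevertheless valid on every bounded pseudoconvex domain, once $m$ exceeds a constant that depends only on the dimension. The only geometric information that we use is completeness and the lower bound on the Ricci curvature. We also construct a plane domain on which the unweighted criterion fails, so a theorem of this generality needs a weight.

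The theorems are stated in Section~2, together with earlier work, consequences, and examples. Section~3 contains four lemmas, and Section~4 completes the proofs.

\section{Discussion of the Theorems}

Recall that $\Omega$ is \emph{hyperconvex} if it has a bounded plurisubharmonic exhaustion function. Every bounded pseudoconvex domain with Lipschitz boundary is hyperconvex \cite{De2}, as is every bounded plane domain that is regular for the Dirichlet problem. Here is our main result.

\begin{theorem}\label{main}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain. Suppose that $m>(2n+7)/8$, or that $n=1$ and $m>1$. Let $S$ be a finite sum of finite products of Toeplitz operators with bounded symbols on $L^2_a(\Omega,m)$, and consider the following conditions:
\begin{enumerate}
\item $S$ is compact;
\item $\|Sk_z\|\to0$ as $z\to\partial\Omega$;
\item $\tilde S(z)\to0$ as $z\to\partial\Omega$.
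\end{enumerate}
Then {\rm(b)} $\Rightarrow$ {\rm(c)} $\Rightarrow$ {\rm(a)}. If $\Omega$ is hyperconvex, the three conditions are equivalent.
\end{theorem}

The Hankel operator $H_uf=uf-P(uf)$ satisfies $H_u^*H_u=T_{|u|^2}-T_{\bar u}T_u$. Thus, as in \cite{AZ}, we obtain two criteria at once.

\begin{corollary}
Let $\Omega$ be hyperconvex, let $m$ be as in Theorem~\ref{main}, and let $u\in L^\infty(\Omega)$. Then $T_u$ is compact if and only if $\ip{uk_z,k_z}\to0$ as $z\to\partial\Omega$, and $H_u$ is compact if and only if $\|H_uk_z\|\to0$ as $z\to\partial\Omega$.
\end{corollary}

Earlier results of this kind restrict either the domain or the symbols. Engli\v s \cite{En} treated bounded symmetric domains and the Fock space, and Raimondo \cite{Ra} treated smooth finitely connected plane domains. The criterion was extended to the closed Toeplitz algebra by Su\'arez \cite{Su} on the ball and by Wang and Xia \cite{WX} on smooth strongly pseudoconvex domains. Ma and Zhang \cite{MZ} treated single Toeplitz operators on strongly pseudoconvex domains with $C^2$ boundary. On certain weakly pseudoconvex domains there are results for symbols continuous up to the boundary \cite{CS} and for positive symbols \cite{COT}.

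Theorem~\ref{main} is a special case of a result about manifolds. By an \emph{$m$-polarized manifold}, where $m\ge0$, we mean a complete connected K\"ahler manifold $(X,\omega)$ of complex dimension $n$ with $\Ric\ge-1$, together with a Hermitian holomorphic line bundle $L$ of curvature $m\omega$. (A metric given locally by $e^{-\psi}$ has curvature $i\partial\db\psi$.) We write $d$ for the distance, $B(z,r)$ for a ball, $dV$ for the volume, and $v(z)=V(B(z,1))$.

Let $L^2_a$ be the space of square-integrable holomorphic sections of $L$. Identifying each fiber isometrically with $\C$, we define $K_z$, $k_z$, $T_u$, and $\tilde S$ as before, with $k_z=0$ if $K_z=0$. The trivial bundle over $\Omega$ with metric $e^{-m\varphi}$ gives back $L^2_a(\Omega,m)$, up to a constant factor in the norm.

We call the kernel \emph{localized} if there exist $\alpha>0$, $C<\infty$, and a positive function $h$, with $\log h$ Lipschitz, such that
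\begin{equation}\label{loc}
\int_X|\ip{K_w,K_z}|\,e^{\alpha d(z,w)}h(w)\,dV(w)\le Ch(z)\qquad(z\in X).
\end{equation}
Conditions of this type come from the Schur test in \cite{AZ}; see also \cite{IMW}. Lemma~\ref{decay} shows that \eqref{loc} is automatic when $m>(2n+7)/8$. Below, $z\to\infty$ means that $z$ leaves every compact set.

\begin{theorem}\label{gen}
Let $X$ be an $m$-polarized manifold with $m>(2n+7)/8$, or more generally with localized kernel. Put $e_z=v(z)^{1/2}K_z$. For a finite sum $S$ of finite products of Toeplitz operators with bounded symbols, the following are equivalent:
\begin{enumerate}
\item $S$ is compact;
\item $\|Se_z\|\to0$ as $z\to\infty$;
\item $\ip{Se_z,e_z}\to0$ as $z\to\infty$.
\end{enumerate}
These conditions hold whenever $\tilde S(z)\to0$ as $z\to\infty$.
\end{theorem}

This gives a necessary and sufficient condition even on domains that are not hyperconvex. It also contains the compactness criterion of \cite{AZ}: on the disk with $m=1$, the Forelli--Rudin estimates give \eqref{loc} with $h(z)=\sqrt{1-|z|^2}$. If $\Ric\ge0$, the metric can be rescaled, so every $m>0$ is allowed.

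The heart of the proof is the next theorem. Let $\overline X$ denote $X$ with the opposite complex structure, and let $\Bh(x,r)$ be the ball in $X\times\overline X$ with center $(x,x)$ and radius $r$. The kernel $\ip{SK_w,K_z}$ is a holomorphic section of $L\boxtimes\overline L$ over $X\times\overline X$. Such a section is determined by its values on the diagonal, and we need a uniform version of that fact.

\begin{theorem}\label{polar}
Given $n$, $m\ge0$, $R>0$, and $\epsilon>0$, there exists $\delta>0$ with the following property. Let $X$ be an $m$-polarized manifold of dimension $n$, and let $F$ be a holomorphic section of $L\boxtimes\overline L$ on $\Bh(x,8R)$ with $|F|\le1$. If $|F|\le\delta$ on the diagonal, then $|F|\le\epsilon$ on $\Bh(x,R)$.
\end{theorem}

With bounded geometry this follows from normal families. With a lower bound on $v(x)$, one can appeal to the complex structure of limit spaces found by Donaldson and Sun \cite{DS} and Liu and Sz\'ekelyhidi \cite{LS}; see also \cite{DL}. But K\"ahler--Einstein metrics of domains can collapse, meaning that $v$ is not bounded below. A limit may then be a real line, with no complex structure. Our proof uses only those directions in which holomorphic functions continue to vary.

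We now examine the hypotheses of Theorem~\ref{main}. The implication (a) $\Rightarrow$ (c) needs some condition on $\Omega$. On the punctured disk, as $z\to0$, the kernel $k_z$ converges up to a unimodular factor to the normalized monomial of lowest degree in the space. Hence (c) fails for every nonzero nonnegative symbol with compact support.

The main implication (c) $\Rightarrow$ (a) needs the weight.

\begin{theorem}\label{example}
There exist a hyperconvex domain $\Omega\subset D$ and a set $E\subset\Omega$ such that $T_{\chi_E}$ is not compact on $L^2_a(\Omega,1)$, although $\|T_{\chi_E}k_z\|\to0$ as $z\to\partial\Omega$.
\end{theorem}

\begin{proof}
For $l\ge1$ let $R_l=\{1-2^{1-l}\le|z|<1-2^{-l}\}$, and put
\[
d_l=\exp(-8^l),\qquad b_l=l/d_l^2,\qquad r_l=d_le^{-b_l}.
\]
A \emph{center of level $l$} is a point $a\in8d_l(\mathbb Z+i\mathbb Z)$ such that the disk $D(a,4d_l)$ lies in $R_l$. These disks are disjoint. Obtain $\Omega$ from $D$ by removing the closures of all the disks $D(a,r_l)$, and obtain $E$ by removing all the disks $D(a,d_l)$. Each component of $\partial\Omega$ is a circle, so $\Omega$ is hyperconvex. By Lemma~\ref{weak} below, $k_z\to0$ weakly as $z\to\partial\Omega$.

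Subharmonicity on the disks $D(a,4d_l)$ gives $\int_E|g|^2\,dA\ge\frac{15}{16}\int_D|g|^2\,dA$ for all $g\in L^2_a(D,1)$. Thus $T_{\chi_E}$ is not compact.

Next we show that the Bergman kernels satisfy
\begin{equation}\label{ratio}
K_D(z,z)/K_\Omega(z,z)\to0\quad\text{as }z\to\partial\Omega .
\end{equation}
Let $f(w)=\sum c_a/(w-a)$, summed over the centers of level $l$. Let $f_0$ be the convolution of $1/w$ with $\sum c_a\chi_{D(a,d_l)}/(\pi d_l^2)$. Young's inequality gives $\int_D|f_0|^2\,dA\le Cd_l^{-2}\sum|c_a|^2$. The difference $f-f_0$ is bounded by $|c_a|/|w-a|$ on $D(a,d_l)$ and vanishes off these disks. Hence $\|f\|^2\le Cb_l\sum|c_a|^2$.

Now let $z\in R_l\cap\Omega$ and take $\bar c_a=1/(z-a)$. For $Cd_l\le t\le2^{-l}$, at least $ct^2/d_l^2$ centers of level $l$ lie within distance $t$ of $z$. Therefore, for large $l$,
\[
K_\Omega(z,z)\ge\frac{|f(z)|^2}{\|f\|^2}\ge\frac c{b_l}\sum_a\frac1{|z-a|^2}\ge c'\,\frac{8^l}{l}.
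\]
Since $K_D(z,z)\le C4^l$, this proves \eqref{ratio} as $|z|\to1$. At the other boundary circles $K_D(z,z)$ is bounded, while $K_\Omega(z,z)^{-1/2}=\ip{1,k_z}\to0$.

Finally let $f=k_z$. Let $p_a$ be the principal part of the Laurent series of $f$ on the annulus $A_a=\{r_l<|w-a|<d_l\}$. Choose a smooth function $0\le\psi_a\le1$, radial about $a$, equal to $1$ on $D(a,d_l/2)$ and supported in $D(a,d_l)$, with $|\nabla\psi_a|\le4/d_l$. Then $f_1=f-\sum\psi_ap_a$ extends smoothly to $D$ and equals $f$ on $E$.

The mean of $|w-a|^2|p_a|^2$ over the circle $|w-a|=r$ is nonincreasing in $r$, and that of $|f-p_a|^2$ is nondecreasing. Because $A_a$ has logarithmic width $b_l=l/d_l^2$, it follows that
\[
\int_{D(a,d_l)}|\db f_1|^2\,dA+\int_{D(a,r_l)}|f_1|^2\,dA\le\frac Cl\int_{A_a}|f|^2\,dA .
\]
For fixed $a$, the left side tends to $0$ as $z\to\partial\Omega$, by Cauchy's formula and the locally uniform convergence $k_z\to0$. Each level is finite, so the inequality shows that the sum of the left sides over all $a$ also tends to $0$.

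Subtracting the Cauchy transform of $\db f_1$, we obtain $g\in L^2_a(D,1)$, of bounded norm, with $f_1-g\to0$ in $L^2(D)$. Since $g$ is orthogonal to $\psi_ap_a$ on $A_a$,
\[
\int_D|g|^2\,dA=\int_\Omega g\bar f_1\,dA+o(1)=\ip{g,k_z}+o(1)=\frac{g(z)}{\sqrt{K_\Omega(z,z)}}+o(1).
\]
This tends to $0$ by \eqref{ratio}. Hence $\|T_{\chi_E}k_z\|^2\le\int_E|f_1|^2\,dA\to0$.
\end{proof}

Thus the range $m>1$ is sharp in one variable. For $n\ge2$ we do not know whether Theorem~\ref{main} holds for $1<m\le(2n+7)/8$. We also make no claim about norm limits of finite sums of finite products, or about the unweighted problem on smooth weakly pseudoconvex domains, which is recorded in \cite{DoS}.

\section{Some Lemmas}

We first list the standard facts that we use about a complete Riemannian manifold with $\Ric\ge-1$; see \cite{CC}, \cite{SC}, and \cite[Chapter~7]{Pe}. Here the $B_r$ are concentric balls and $\av$ denotes an average. The constants depend only on the dimension, an upper bound for $r$, and the number $\Lambda$. In particular, they do not depend on a lower bound for the volume.

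\begin{itemize}
\item \emph{Volume comparison.} $V(B_{2r})\le CV(B_r)$. In real dimension $2n$ we also have $V(B_t)\le Ce^{t\sqrt{2n-1}}V(B_1)$ for all $t>0$.

\item \emph{Poincar\'e inequality.} $\av_{B_r}|f-\av_{B_r}f|\le Cr\av_{B_r}|\nabla f|$.

\item \emph{Segment inequality} of Cheeger and Colding. Let $\gamma_{pq}$ be the minimizing geodesic from $p$ to $q$, parametrized by $[0,1]$; it is unique for almost every pair. If $A\subset B_r$ and $g\ge0$, then
\[
\int_{A\times A}\int_0^1g(\gamma_{pq}(t))\,dt\,dV(p)\,dV(q)\le CV(A)\int_{B_{2r}}g\,dV .
\]

\item \emph{Mean value inequality.} If $u\ge0$ and $\Delta u\ge-\Lambda u$ on $B_{2r}$, then $\sup_{B_r}u\le C\av_{B_{2r}}u$.

\item \emph{Weak Harnack inequality.} If $u>0$ and $\Delta u\le\Lambda u$ on $B_{4r}$, then $(\av_{B_r}u^p)^{1/p}\le C\inf_{B_r}u$, where $p>0$ is a constant.

\item \emph{Derivative estimates.} If $f$ is harmonic on $B_{2r}$, then
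\[
r\sup_{B_r}|\nabla f|+r^2\bigl(\av_{B_r}|\nabla^2f|^2\bigr)^{1/2}\le C\sup_{B_{2r}}|f| .
\]
\end{itemize}

On a K\"ahler manifold, holomorphic functions are harmonic and plurisubharmonic functions are subharmonic. If $f$ is a holomorphic section of $L$, then by Bochner's formula both $|f|^2$ and $|\nabla f|^2$ satisfy $\Delta u\ge-\Lambda u$, with $\Lambda=\Lambda(n,m)$; compare \cite[Section~2]{DS}. Hence the gradient estimate above holds for holomorphic sections too, and
\begin{equation}\label{mv}
v(z)|f(z)|^2\le C\int_{B(z,1)}|f|^2\,dV .
\end{equation}

Our first two lemmas are of familiar types. For exponential decay of Bergman kernels under a Ricci bound, see \cite{BDS} and the references there. We include a proof because we need an explicit rate.

\begin{lemma}\label{decay}
If $m>(2n+7)/8$, then every $m$-polarized manifold satisfies \eqref{loc} with $h=1$ and with constants depending only on $n$ and $m$. The same holds for $L^2_a(\Omega,m)$ if $n=1$ and $m>1$.
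\end{lemma}

\begin{proof}
Suppose that $m>(2n+7)/8$. Choose $a$ with $\frac12\sqrt{2n-1}<a<\sqrt{2(m-1)}$, and put $Q=1-P$. The H\"ormander--Demailly estimate \cite{De1} says that
\[
\|Qg\|^2\le(m-1)^{-1}\|\db g\|^2
\]
whenever $g$ and $\db g$ are square integrable. So there is an operator $\mathcal G$ from $L$-valued $(0,1)$-forms into the range of $Q$, of norm at most $(m-1)^{-1/2}$, with $\mathcal G\db g=Qg$.

Let $\psi$ be a bounded real function with Lipschitz constant $a$, and define $Ag=\mathcal G(g\,\db\psi)$. Because $|\db\psi|^2\le a^2/2$, we have $\|A\|\le\tau$, where $\tau=a/\sqrt{2(m-1)}<1$. The product rule gives
\[
e^{\psi}L^2_a\subset\ker(Q-A),\qquad e^{-\psi}L^2_a\subset\ker(Q+A).
\]
The second inclusion is an equality. Indeed, $P$ is injective on $\ker(Q+A)$ because $\tau<1$, and $P$ maps $e^{-\psi}L^2_a$ onto $L^2_a$ because $T_{e^{-\psi}}$ is invertible.

Given $g\in L^2$, the section $y=e^\psi Qg$ is orthogonal to $e^{-\psi}L^2_a$. Since $Q+A$ maps onto the range of $Q$, we have $y=w+A^*w$ for some $w$ in that range. Then
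\[
(1-\tau^2)\|w\|^2\le\operatorname{Re}\ip{y,w-A^*w}=\operatorname{Re}\ip{(Q-A)e^\psi g,w}\le2\|e^\psi g\|\,\|w\| .
\]
Thus $\|e^\psi Pg\|\le C\|e^\psi g\|$, where $C$ depends only on $\tau$.

By \eqref{mv} and the Hahn--Banach theorem, $K_z=Pg$ for some $g$ supported in $B(z,1)$ with $\|g\|^2\le C/v(z)$. Taking $\psi=\min(a\,d(z,\cdot),t)$ and letting $t\to\infty$, we get
\[
\int_X|K_z(w)|^2e^{2ad(z,w)}\,dV(w)\le C/v(z).
\]
For small $\alpha>0$, volume comparison gives $\int_Xe^{-2(a-\alpha)d(z,w)}\,dV(w)\le Cv(z)$. The Cauchy--Schwarz inequality now yields \eqref{loc}.

For $n=1$ we use the classical Poincar\'e series. Let $\pi\colon D\to\Omega$ be the universal covering. A branch of $(\pi')^m$ identifies $\pi^*L$ with the corresponding bundle on $D$. The kernel on $D$ has modulus $c\cosh(d/2)^{-2m}$, and areas of balls grow like $e^r$. So this kernel satisfies \eqref{loc} with $h=1$ and any $\alpha<m-1$. Its sum over the fibers of $\pi$ is a Hermitian kernel on $\Omega$ that also satisfies \eqref{loc}. It therefore defines a bounded self-adjoint operator, whose range lies in $L^2_a$. This operator fixes $L^2_a$, because the reproducing formula on $D$ holds wherever its integral converges absolutely. Hence the operator is $P$.
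\end{proof}

The next argument is that of B\l ocki and Pflug \cite{BP} and Herbort \cite{He}, with a weight added.

\begin{lemma}\label{weak}
If $\Omega$ is hyperconvex and $m\ge1$, then $k_z\to0$ weakly in $L^2_a(\Omega,m)$ as $z\to\partial\Omega$.
\end{lemma}

\begin{proof}
Let $g$ be the pluricomplex Green function with pole $z$. The Lebesgue measure of $\{g<-1\}$ tends to $0$ as $z\to\partial\Omega$ \cite{BP,He}. Fix $f\in L^2_a(\Omega,m)$ and a smooth function $\chi$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$.

The weight $\Phi=(m-1)\varphi+2ng+e^g$ satisfies $i\partial\db\Phi\ge e^g\,i\partial g\wedge\db g$. H\"ormander's estimate, in the form for nonsmooth weights given in \cite{Bl}, provides a solution of $\db w=f\,\db(\chi\circ g)$ with
\[
\int_\Omega|w|^2e^{-\Phi}\,dA\le\int_\Omega|f|^2|\chi'(g)|^2e^{-g-\Phi}\,dA .
\]
Since $e^{-2ng}$ is not integrable near $z$, we have $w(z)=0$. Thus $f_1=(\chi\circ g)f-w$ is holomorphic and $f_1(z)=f(z)$. Consequently
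\[
|\ip{f,k_z}|^2\le\|f_1\|^2\le C\int_{\{g<-1\}}|f|^2e^{-(m-1)\varphi}\,dA\to0. \qedhere
\]
\end{proof}

The remaining two lemmas lead to Theorem~\ref{polar}. Let $H$ be a holomorphic map from an open subset of a K\"ahler manifold into $\C^l=\R^{2l}$. For $\xi\in\C^l$ put $Y_\xi=\nabla(\xi\cdot H)$, where the dot is the real inner product. These vector fields are divergence free, and $JY_\xi=Y_{i\xi}$. The \emph{Gram matrix} $G$ of $H$ is defined by $\xi\cdot G\xi'=\ip{Y_\xi,Y_{\xi'}}$; it is complex linear. We write $\nabla^\perp u$ for the component of $\nabla u$ in $\ker dH$.

A map with $G$ close to $I$ and with small Hessian is a splitting map in the sense of Cheeger and Colding \cite{CC}. The next lemma says that a plurisubharmonic function which is nearly constant along the fibers of such a map descends, in the limit, to $\C^l$.

\begin{lemma}\label{limit}
Let $M_j$ be complete K\"ahler manifolds of a fixed dimension, with $\Ric\ge-1$ and base points $o_j$. Write $B_r=B(o_j,r)$, and let $\mu_j$ be the volume, normalized so that $\mu_j(B_1)=1$. Let $H_j\colon B_1\to\C^l$ be holomorphic, with $H_j(o_j)=0$, $\|dH_j\|\le\beta$ for a constant $\beta\ge1$, and
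\[
\int_{B_1}\bigl(\|G_j-I\|+|\nabla^2H_j|^2\bigr)\,d\mu_j\to0 .
\]
Let $u_j\colon B_1\to(0,2]$ be smooth, with $\log u_j$ plurisubharmonic and
\[
\int_{B_1\cap\{\|G_j-I\|\le1/2\}}|\nabla^\perp u_j|\,d\mu_j\to0 .
\]
After passing to a subsequence, there is a function $U\ge0$ on $\{\xi\in\C^l:|\xi|<1/16\}$, with $\log U$ plurisubharmonic or identically $-\infty$, such that the following holds. If $0<\rho\le1/(100\beta)$, $p_j\in B_{1/(100\beta)}$, and $H_j(p_j)\to\zeta$, then
\begin{equation}\label{sups}
U(\zeta)\le\liminf_j\sup_{B(p_j,\rho)}u_j\le\limsup_j\sup_{B(p_j,\rho)}u_j\le\sup_{|\xi-\zeta|<3\beta\rho}U(\xi).
\end{equation}
Moreover, every weak limit of the image of $\mu_j|_{B(p_j,\rho)}$ under $H_j$ dominates a positive multiple of Lebesgue measure on $\{|\xi-\zeta|<\rho/2\}$.
\end{lemma}

\begin{proof}
We often omit the index $j$. For $0<t\le1$ the function $u^t$ is plurisubharmonic and bounded by $2$. Caccioppoli's inequality gives
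\begin{equation}\label{cacc}
\int_{B_{1/2}}|\nabla u^t|^2\,d\mu\le C .
\end{equation}
Pass to a subsequence along which the image of $\mu|_{B_{1/4}}$ under $(H,u)$ converges weakly to a measure $\Gamma$ on $\C^l\times[0,2]$, and the image of $|\nabla u|\,\mu|_{B_{1/2}}$ under $H$ converges weakly to a finite measure $\sigma$. Let $\nu$ be the projection of $\Gamma$ to $\C^l$.

\medskip
\emph{Step 1: $\Gamma$ is carried by a graph.}
Define $e=|\nabla^\perp u|$ where $\|G-I\|\le1/2$, and $e=|\nabla u|$ elsewhere. The hypotheses and \eqref{cacc} give $\int_{B_{1/2}}e\,d\mu\to0$. For a tangent vector $Z$ with $|Z|\le1$ we have
\begin{equation}\label{hor}
|du(Z)|\le2|\nabla u|\,|dH(Z)|+e .
\end{equation}

Divide $\C^l$ into cubes of side $\delta$ whose faces are $\nu$-null. Fix a cube $Q$, and let $A=B_{1/4}\cap H^{-1}(Q)$. By the segment inequality, the pairs $(p,q)\in A\times A$ for which $\int_0^1|\nabla^2H|\circ\gamma_{pq}\,dt>\delta$ have measure tending to $0$. For any other pair, the derivative of $H\circ\gamma_{pq}$ is within $\delta$ of its mean $H(q)-H(p)$. Thus that derivative is at most $C\delta$, and $H\circ\gamma_{pq}$ stays in the closed $C\delta$-neighborhood $Q^*$ of $Q$.

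Integrate \eqref{hor} along these geodesics and apply the segment inequality to $|\nabla u|\chi_{H^{-1}(Q^*)}$ and to $e$. This gives
\[
\int_{A\times A}|u(p)-u(q)|\,d\mu\,d\mu\le C\delta\,\mu(A)\int_{B_{1/2}\cap H^{-1}(Q^*)}|\nabla u|\,d\mu+o(1).
\]
Let $j\to\infty$ and, if $\nu(Q)>0$, divide by $\nu(Q)$. We obtain
\[
\int_{Q\times[0,2]}|y-y_Q|\,d\Gamma(\xi,y)\le C\delta\,\sigma(Q^*),
\]
where $y_Q$ is the mean of $y$ over $Q\times[0,2]$. The sets $Q^*$ have bounded overlap. Hence $y$ is within $C\delta$, in $L^1(\Gamma)$, of a function of $\xi$. Letting $\delta\to0$, we find a Borel function $U\colon\C^l\to[0,2]$ whose graph carries $\Gamma$.

\medskip
\emph{Step 2: cutting off along the fibers.}
Suppose that $p_j\in B_{1/8}$, $H_j(p_j)\to\zeta$, and $0<r\le1/16$. By the segment inequality and volume comparison, there are points $q_j$ with $d(q_j,p_j)\to0$ and
\[
\int_{B_{1/4}}\int_0^1|\nabla^2H|(\gamma_{qp}(t))\,dt\,d\mu(p)\to0 .
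\]
Put $\varrho=d(q,\cdot)^2-|H-H(q)|^2$. At almost every $p$,
\[
(Y_\xi\varrho)(p)=2\,\xi\cdot(H\circ\gamma_{qp})'(1)-2\,G(p)\xi\cdot\bigl(H(p)-H(q)\bigr).
\]
Thus $Y_\xi\varrho\to0$ in $L^1(B_{1/4})$, and also in $L^2(B_{1/4})$ because it is bounded.

Let $\chi=\psi(\varrho)$ on $B_{1/4}$, where $0\le\psi\le1$ is smooth, equals $1$ on $(-\infty,r^2]$, and vanishes on $[2r^2,\infty)$. Then $\chi=1$ on $B(q,r)$. Let $f$ be a smooth function with compact support in $\{|\xi-\zeta|<r\}$. For large $j$, the Lipschitz function $\chi f(H)$ has compact support in $B(p_j,2r)$, and
\begin{equation}\label{parts}
Y_\xi\bigl(\chi f(H)\bigr)-\chi\,(\partial_\xi f)(H)\to0\quad\text{in }L^2(\mu).
\end{equation}

Because $Y_\xi$ is divergence free, $\int\chi\,(\partial_\xi f)(H)\,d\mu\to0$. So every weak limit of the image of $\chi\mu$ under $H$ equals $c\,dA$ on $\{|\xi-\zeta|<r\}$, for some constant $c$. We have $c>0$, because the measure of $B(p_j,r/(3\beta))$ is bounded below. Every weak limit of the image of $\chi\mu$ under $(H,u)$ is at most $\Gamma$, and so is carried by the graph of $U$. Therefore every subsequence has a further subsequence along which
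\begin{equation}\label{young}
\int\chi f(H)\,g(u)\,d\mu\to c\int f\,g(U)\,dA
\end{equation}
for all $f$ as above and all continuous $g$. Taking $g=1$ and $r=\rho/2$ proves the last assertion of the lemma.

\medskip
\emph{Step 3: $\log U$ is plurisubharmonic.}
Use Step~2 with $p_j=o_j$, $r=1/16$, and $f\ge0$. Let $w=u^t$ with $0<t\le1$, and write $Y=Y_\xi$. In the identity $\nabla^2w(Y,Y)=Y(Yw)-(\nabla_YY)w$, the last term tends to $0$ in $L^1(B_{1/2})$, by \eqref{cacc} and the hypothesis on $\nabla^2H$. Integrating by parts twice, and using \eqref{parts} and \eqref{cacc}, we get
\[
\int\chi f(H)\,\nabla^2w(Y,Y)\,d\mu=\int\chi\,(\partial_\xi^2f)(H)\,w\,d\mu+o(1).
\]
Since $w$ is plurisubharmonic and the metric is K\"ahler, $\nabla^2w(Y,Y)+\nabla^2w(JY,JY)\ge0$. Now \eqref{young} gives
\[
\int U^t\,(\partial_\xi^2+\partial_{i\xi}^2)f\,dA\ge0 .
\]
Thus each $U^t$ is plurisubharmonic in the sense of distributions on $\{|\xi|<1/16\}$. Replace $U$ on this ball by its essential upper limit. This changes $U$ only on a Lebesgue null set, and it makes every $U^t$ plurisubharmonic. As $t\downarrow0$, the functions $(U^t-1)/t$ decrease to $\log U$.

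\medskip
\emph{Step 4: proof of \eqref{sups}.}
Suppose that $u_j\le a$ on $B(p_j,\rho)$ along a subsequence. Apply \eqref{young} with $r=\rho/2$ and $g(y)=(y-a)_+$. It shows that $U\le a$ almost everywhere near $\zeta$, and so $U(\zeta)\le a$. This is the first inequality.

Now let $a$ be the right side of \eqref{sups}. The cutoff $\chi$ of Step~3 equals $1$ on $B(p_j,2\rho)$. Apply \eqref{young} to that cutoff, with $g(y)=(y-a)_+$ and with $f\ge0$ supported in $\{|\xi-\zeta|<3\beta\rho\}$ and equal to $1$ on $\{|\xi-\zeta|\le\frac52\beta\rho\}$. We get $\int_{B(p_j,2\rho)}(u-a)_+\,d\mu\to0$. The mean value inequality, applied to the subharmonic function $(u-a)_+$, gives the last inequality in \eqref{sups}.
\end{proof}

Let $X$ be a complete K\"ahler manifold of dimension $n$ with $\Ric\ge-1$. Call $(x,s,H)$ an \emph{$\eta$-splitting} if $0<s\le1$, the map $H\colon B(x,2s)\to\C^k$ is holomorphic, $1\le k\le n$, and
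\[
\av_{B(x,2s)}G=I,\qquad s^2\av_{B(x,2s)}|\nabla^2H|^2\le\eta^2 .
\]
The Poincar\'e inequality then gives $\av_{B(x,2s)}\|G-I\|\le C\eta$. By Bochner's formula and the mean value inequality, $\|dH\|\le\beta$ on $B(x,s)$ for a constant $\beta=\beta(n)\ge1$.

The map $\Hh(z,w)=(H(z),\overline{H(w)})$ is holomorphic on $\Bh(x,s)$. Let $\Theta_H$ be the wedge product of the differentials of its $2k$ components. For a holomorphic function $F$ on $\Bh(x,s)$, put
\[
\|F\|_{x,s}=\sup_{\Bh(x,s)}|F| .
\]
Using the gradient estimate, fix $\kappa=\kappa(n)\le1/(100\beta)$ so small that always
\begin{equation}\label{kappa}
\|F\|_{x,\kappa s}\le|F(x,x)|+\tfrac14\|F\|_{x,s}.
\end{equation}

The last lemma halves the growth exponent of $F$ by passing to a smaller ball that is still centered on the diagonal. It is essential that $\eta$ does not depend on the exponent $N$. The idea of lowering a growth exponent by moving to a smaller ball is familiar from the study of nodal sets; see \cite{Lo}.

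\begin{lemma}\label{descent}
There exists $\eta=\eta(n)\in(0,1)$ with the following property. Let $(x,s,H)$ be an $\eta$-splitting, let $N\ge1$, and let $F$ be a bounded holomorphic function on $\Bh(x,s)$ such that
\[
0<\|F\|_{x,s}\le e^N\|F\|_{x,\kappa s}
\]
and
\begin{equation}\label{error}
s\av_{\Bh(x,s)}|dF\wedge\Theta_H|\le e^{-N/\eta}\|F\|_{x,s}.
\end{equation}
Then there is an $\eta$-splitting $(x',s',TH)$, with $T$ complex linear, $\|T\|\le2$, $s'\ge\eta s$, and $\Bh(x',2s')\subset\Bh(x,s)$, such that
\[
\eta^N\|F\|_{x,s}\le\|F\|_{x',s'}\le e^{N/2}\|F\|_{x',\kappa s'} .
\]
\end{lemma}

\begin{proof}
Suppose that there is a counterexample for each $\eta=1/j$. We may assume that $k$ is fixed. After rescaling and subtracting a constant from $H_j$, we may also assume that $s_j=1$, $H_j(x_j)=0$, and $\|F_j\|_{x_j,1}=1$. Put
\[
\epsilon_j=e^{-N_j\sqrt j},\qquad u_j=\bigl(|F_j|^2+\epsilon_j^2\bigr)^{1/(2N_j)} .
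\]
Then $\log u_j$ is plurisubharmonic and $0\le u_j-|F_j|^{1/N_j}\le e^{-\sqrt j}$. Where the Gram matrix of $\Hh_j$ is within $1/2$ of $I$, we have
\[
|\nabla^\perp u_j|\le C\epsilon_j^{-1}|dF_j\wedge\Theta_{H_j}| .
\]
By \eqref{error}, the average of the right side is at most $Ce^{-N_j(j-\sqrt j)}$, which tends to $0$. So Lemma~\ref{limit} applies to $X_j\times\overline{X_j}$, $\Hh_j$, and $u_j$, and gives a function $U$ on a ball in $\C^{2k}$. Because $\sup_{\Bh(x_j,\kappa)}u_j\ge e^{-1}$, the last inequality in \eqref{sups} shows that $U$ is not identically $0$.

A subset of $\R^{2k}$ of positive measure is not pluripolar in $\C^{2k}$. The subspace $\{(\xi,\bar\xi):\xi\in\C^k\}$ is the image of $\R^{2k}$ under a complex linear automorphism. Hence $U(\xi,\bar\xi)>0$ for almost every $\xi$ near $0$.

Let $\mu_j$ now be the volume on $X_j$, normalized on $B(x_j,1)$. Passing to a subsequence, let $\nu$ be the weak limit of the image of $\mu_j|_{B(x_j,\kappa/2)}$ under $H_j$. By Lemma~\ref{limit}, applied to $X_j$, $H_j$, and the constant function $1$, the measure $\nu$ dominates a positive multiple of Lebesgue measure near $0$. Since $U$ is upper semicontinuous, there exist a compact set $E$ with $\nu(E)>0$ and a number $0<\theta_0\le\kappa$ such that
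\begin{equation}\label{flat}
U(\xi,\bar\xi)>0,\qquad\sup_{|\zeta-(\xi,\bar\xi)|<3\beta\theta_0}U(\zeta)\le e^{1/4}U(\xi,\bar\xi)\qquad(\xi\in E).
\end{equation}

For $0<\theta\le\theta_0$, consider the points $y\in B(x_j,\kappa/2)$ such that
\begin{equation}\label{good}
\theta^2\av_{B(y,2\theta)}|\nabla^2H_j|^2\le1/(4j^2).
\end{equation}
By Fubini's theorem, volume comparison, and Chebyshev's inequality, the points violating \eqref{good} have measure at most $C\theta^2$. Fix $\theta$ with $C\theta^2<\nu(E)$. Along a subsequence we can then choose $y_j$ satisfying \eqref{good} with $H_j(y_j)\to\xi\in E$.

The average of $G_j$ over $B(y_j,2\theta)$ tends to $I$. Let $T_j$ be the inverse square root of this average. For large $j$ we have $\|T_j\|\le2$ and $\theta\ge1/j$, and $(y_j,\theta,T_jH_j)$ is a $(1/j)$-splitting. Finally, \eqref{sups} at the points $(y_j,y_j)$ and \eqref{flat} give
\[
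\liminf_j\|F_j\|_{y_j,\kappa\theta}^{1/N_j}\ge U(\xi,\bar\xi)>0,\qquad
\limsup_j\|F_j\|_{y_j,\theta}^{1/N_j}\le e^{1/4}U(\xi,\bar\xi).
\]
Thus the conclusion of the lemma holds for large $j$, with $x'=y_j$ and $s'=\theta$. This is a contradiction.
\end{proof}

\section{The Proofs}

We prove Theorem~\ref{polar}, then Theorem~\ref{gen}, and then Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{polar}]
Suppose that the theorem is false. Then there are manifolds $X_j$ and sections $F_j$ on $\Bh(x_j,8R)$, with $|F_j|\le1$, such that $F_j\to0$ uniformly on the diagonal but $|F_j(z_j,w_j)|>\epsilon$ at some point $(z_j,w_j)\in\Bh(x_j,R)$. All constants below are independent of $j$.

\medskip
\emph{Reduction to functions.}
The curvature of $L\boxtimes\overline L$ is bounded, so $\Delta\log|F_j|\ge-C$ in the sense of distributions. Apply the weak Harnack inequality to truncations of $1-\log|F_j|$. It shows that a fixed positive power of this function has bounded average on $\Bh(x_j,2R)$. By volume comparison, for each $r>0$ there is $c_r>0$ such that
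\begin{equation}\label{lower}
\sup_B|F_j|\ge c_r
\end{equation}
for every ball $B\subset\Bh(x_j,2R)$ of radius $r$.

Regard $\sigma_j=F_j(\cdot,w_j)$ as a holomorphic section of $L$. By the gradient estimate there is $0<r_0\le\min(1,R/4)$ such that $\epsilon/2\le|\sigma_j|\le1$ on $B_j=B(z_j,r_0)$. Replace $F_j$ by
\[
\frac{\epsilon^2}{4}\,\frac{F_j(z,w)}{\sigma_j(z)\overline{\sigma_j(w)}} .
\]
Now $F_j$ is a function on $B_j\times B_j$, holomorphic in $z$ and antiholomorphic in $w$. It is bounded by $1$, tends to $0$ on the diagonal, and satisfies \eqref{lower}, with new constants, on the balls in its domain. Let $\mu_j$ be the volume on $X_j$, normalized on $B_j$.

\medskip
\emph{The surviving directions.}
Fix radii $r_0/4<t_1<\dots<t_{n+1}<r_0/2$, and define
\[
\delta_k(j)=\sup\int_{B(z_j,t_k)}|df_1\wedge\dots\wedge df_k|\,d\mu_j ,
\]
where the supremum is over holomorphic functions on $B_j$ bounded by $1$. These numbers are bounded, so we may assume that they converge as $j\to\infty$. Clearly $\delta_{n+1}(j)=0$.

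The limit of $\delta_1(j)$ is positive. Otherwise the average of $|dF_j|$ on $\Bh(z_j,t_1)$ would tend to $0$. By the Poincar\'e and mean value inequalities, so would the oscillation of $F_j$ on $\Bh(z_j,t_1/2)$. Since $F_j(z_j,z_j)\to0$, this would contradict \eqref{lower}.

Let $k$ be the largest index with $\lim\delta_k(j)>0$. For each $j$ choose $f=(f_1,\dots,f_k)$ whose integral above is at least $\delta_k(j)/2$. On $B(z_j,r_0/2)$ we have $|df|\le C$ and $\int|\nabla^2f|^2\,d\mu_j\le C$. The functions $F_j(\cdot,w)$ and $\overline{F_j(z,\cdot)}$ are admissible in the definition of $\delta_{k+1}(j)$. Therefore
\begin{equation}\label{vanish}
\int_{B(z_j,t_{k+1})^2}|dF_j\wedge\Theta_f|\,d\mu_j\,d\mu_j\le C\delta_{k+1}(j)\to0 .
\end{equation}

\medskip
\emph{A first splitting.}
Let $\lambda$ be the smallest eigenvalue of the Gram matrix of $f$. Then $c|df_1\wedge\dots\wedge df_k|^2\le\lambda\le C$, so $\int_{B(z_j,t_k)}\lambda\,d\mu_j\ge c$. Let $0<s\le(t_{k+1}-t_k)/4$, and integrate the two quantities
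\[
\av_{B(y,2s)}\lambda,\qquad\av_{B(y,2s)}|\nabla^2f|^2
\]
over $y\in B(z_j,t_k+2s)$. By Fubini's theorem and volume comparison, the first integral is bounded below and the second is bounded above, independently of $s$.

Because $\lambda$ is bounded, the first quantity is at least some $c'>0$ on a set of measure at least $c'$. At some point $y_j$ of that set the second quantity is at most a constant $C'$. Multiplying $f$ by the inverse square root of its average Gram matrix on $B(y_j,2s)$, we obtain a $C''s$-splitting $(y_j,s,H_j)$, where $C''$ is independent of $s$. Fix $s$ so that $C''s$ is at most the number $\eta$ of Lemma~\ref{descent}. Note that $B(y_j,2s)\subset B(z_j,t_{k+1})$.

\medskip
\emph{Descent.}
By \eqref{lower} there is an integer $q\ge0$, independent of $j$, such that
\[
\|F_j\|_{y_j,s}\le e^{2^q}\|F_j\|_{y_j,\kappa s}.
\]
Apply Lemma~\ref{descent} successively with $N=2^q,2^{q-1},\dots,1$. We must check \eqref{error} at each of these $q+1$ steps. At each step the radius and the supremum of $|F_j|$ have positive lower bounds independent of $j$, and the splitting map is $f$ multiplied by a bounded matrix. So \eqref{error} follows from \eqref{vanish} when $j$ is large.

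We end with points $x_j'$ and radii $s_j'$ such that
\[
0<c\le\|F_j\|_{x_j',s_j'}\le e^{1/2}\|F_j\|_{x_j',\kappa s_j'} .
\]
By \eqref{kappa}, $|F_j(x_j',x_j')|\ge(e^{-1/2}-\frac14)c$. This contradicts the convergence of $F_j$ to $0$ on the diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gen}]
By Lemma~\ref{decay}, the kernel is localized in either case. Inequality \eqref{mv} says that $|\ip{f,e_z}|^2\le C\int_{B(z,1)}|f|^2\,dV$. Thus $\|e_z\|$ is bounded and $e_z\to0$ weakly as $z\to\infty$. This gives (a) $\Rightarrow$ (b) $\Rightarrow$ (c). Since $\ip{Se_z,e_z}=\|e_z\|^2\tilde S(z)$, it also shows that (c) holds if $\tilde S(z)\to0$.

Now suppose that (c) holds. We finish with the Schur test, following \cite{AZ}. The operator $S$ is the integral operator with kernel $F(z,w)=\ip{SK_w,K_z}$. The kernel of $T_{u_1}\cdots T_{u_l}$ is dominated by $\prod\|u_i\|_\infty$ times the $(l+1)$-fold composition of the symmetric kernel $|\ip{K_w,K_z}|$. Iterating \eqref{loc} and using the triangle inequality for $d$, we find $C_S$ such that
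\begin{equation}\label{schur}
\int_X\bigl(|F(z,w)|+|F(w,z)|\bigr)e^{\alpha d(z,w)}h(w)\,dV(w)\le C_Sh(z).
\end{equation}

Let $\epsilon>0$, and choose $R$ with $C_Se^{-\alpha R}\le\epsilon$. On $B(x,8R)$ the functions $v$ and $h$ are comparable to $v(x)$ and $h(x)$, uniformly in $x$. Hence the section $v(x)F$ is bounded on $\Bh(x,8R)$, uniformly in $x$. By (c), its supremum over the diagonal of that ball tends to $0$ as $x\to\infty$. Theorem~\ref{polar} now gives
\[
\sup_{w\in B(x,R)}v(x)|F(x,w)|\to0\quad\text{as }x\to\infty .
\]
Use this on $B(x,R)$, whose volume is at most $Cv(x)$, and use \eqref{schur} on the complement. We obtain a compact set $Z$ such that
\[
\int_X|F(x,w)|h(w)\,dV(w)\le2\epsilon h(x)\qquad(x\notin Z).
\]
Together with \eqref{schur}, the Schur test gives $\|\chi_{X\setminus Z}S\|\le\sqrt{2\epsilon C_S}$. The operator $\chi_ZS$ is Hilbert--Schmidt, because $\int_Z\|S^*K_z\|^2\,dV(z)<\infty$. Thus $S$ is within $\sqrt{2\epsilon C_S}$ of the compact operator $P\chi_ZS$. Since $\epsilon$ is arbitrary, (a) holds.
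\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (b) $\Rightarrow$ (c) is the Cauchy--Schwarz inequality. With its K\"ahler--Einstein metric and the bundle metric $e^{-m\varphi}$, the domain $\Omega$ is an $m$-polarized manifold. Its kernel is localized by Lemma~\ref{decay}, so Theorem~\ref{gen} gives (c) $\Rightarrow$ (a). If $\Omega$ is hyperconvex, then Lemma~\ref{weak} gives (a) $\Rightarrow$ (b).
\end{proof}

\end{document}
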